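# Wasserstein Proximal Algorithms Are Exponentially Hard to Implement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Proximal algorithms on the Wasserstein space converge at the dimension-free rates of convex optimization, provided their proximal (JKO) steps can be computed. Whether these steps can be computed efficiently has remained open, even for the entropy. We show that in general they cannot. Consider any rotation-invariant regularizer covered by the convergence theory and satisfying a mild moment condition. Moving a particle through the first iteration of the Wasserstein proximal gradient algorithm, with 10% error, takes $e^{\Omega(d)}$ queries to the potential. For internal energies, drawing one sample from the first iterate to inverse polynomial accuracy is equally hard. For the entropy, exponential lower bounds also hold from an isotropic Gaussian start, and they extend to the JKO scheme and to the particle trajectories of the gradient flow. Our potentials are smooth and strongly convex, with any prescribed condition number above one, so their Gibbs measures are easy to sample. Under the decisional Diffie–Hellman assumption, access to the code of the potential does not give a polynomial-time implementation either.

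## 1 Introduction

Sampling, variational inference and many diffusion models lead to the problem

$$\min_{\mu\in\mathcal P_2(\mathbb R^d)}\ \mathcal G(\mu):=\int F\,d\mu+\mathcal H(\mu),\tag{1}$$

where $F$ is smooth and convex and $\mathcal H$ is convex along generalized geodesics. Salim, Korba and Luise [23] proved that the Forward Backward (FB) scheme, also called the Wasserstein proximal gradient algorithm, solves (1) at the rates of its Euclidean counterpart. When $\mathcal H$ is the negative entropy, the scheme goes back to Wibisono [26]. For strongly convex $F$ it is then an unbiased sampler for $e^{-F}$, with a linear rate that does not depend on $d$.

**Motivation.** Each iteration evaluates the JKO operator of $\mathcal H$. The problem left open in [23] is to implement this operator efficiently for specific regularizers of interest. There were good reasons for hope. The operator does not involve $F$, the regularizer is explicit, and many Euclidean proximity operators have closed forms. For the entropy, the flow being discretized is the law of the Langevin diffusion, which is easy to simulate.

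**Related works.** The convergence theory now covers inexact steps [6], log-Sobolev assumptions [16] and accelerated variants [19, 25]. Han and Zhu [12] showed that the JKO operator of the entropy is nonexpansive. These results do not bound the cost of a step. The step has a closed form when the iterates are restricted to Gaussians [7, 26]. Otherwise the step or the flow is approximated, for instance by neural networks [14, 17]. In contrast, well-conditioned log-concave measures can be sampled with polynomially many queries [2, 9], and even with $d^{o(1)}$ queries [20].

The known hardness results for optimal transport concern other regimes. The #P-hardness in [24] is for high accuracy, and the NP-hardness in [1] is for barycenters of many measures. The statistical bounds of [18] and the cryptographic bound of [8] assume access through samples only. None of them applies to an algorithm that knows $\mu_0$ and may differentiate a convex $F$ wherever it likes.

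We borrow the classical idea that a distribution with small support can imitate one with large support. It underlies lower bounds for estimating Wasserstein distances [18] and entropies [10]. Related arguments show that diagnosing the convergence of Markov chains [4] and sampling diffusion posteriors [11] are hard. Our task is to make the scheme build such distributions from a Gaussian and a nearly quadratic potential, and to show that the proximal step tells them apart.

**Contributions.** We answer the question of [23] negatively. The following hold for every fixed condition number $\kappa=L/\lambda>1$ and every fixed step size $\gamma<1/L$.

1. For rotation-invariant regularizers, following one particle through the first FB iteration with 10% error needs $e^{d/500}$ queries. For internal energies, so does sampling the first iterate to inverse polynomial accuracy (Theorem 4). This covers the entropy, the higher order entropies and density constraints.
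2. For the entropy and an isotropic Gaussian start, following a particle for $O(\log d/(\gamma L))$ iterations with error $c\sqrt{d/L}$ needs $e^{cd}$ queries. So does sampling the iterates with error $c\gamma L\sqrt{d/L}$. Both bounds also hold for the JKO scheme [15] (Theorem 10), and the first holds for the gradient flow (Corollary 11).
3. For the entropy, under the decisional Diffie–Hellman assumption, neither scheme can be implemented in polynomial time even when $F$ is given by a program (Corollary 12).

Section 2 collects known facts and Section 3 defines the computational problem. Section 4 contains the constructions and results, and Section 5 explains the mechanism on Gaussians. All proofs are in the appendix.

## 2 Preliminaries

### 2.1 Notations

We write $|\cdot|$ for the Euclidean norm, $\|X\|_2=(\mathbb E|X|^2)^{1/2}$, and $\|\cdot\|_\mu$ for the norm of $L^2(\mu)$. We set $M(\mu)=\int|x|^2d\mu$ and $M_4(\mu)=\int|x|^4d\mu$. The identity map and matrix are both denoted by $I$. Throughout, $d$ is sufficiently large and $o(\cdot)$ refers to $d\to\infty$.

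### 2.2 Optimal transport

Let $W$ be the 2-Wasserstein distance and $T_\nu^\mu$ the Brenier map from an absolutely continuous $\nu$ to $\mu$. The JKO operator is

$$\mathrm{JKO}_{\gamma\mathcal H}(\nu)=\operatorname*{arg\,min}_\mu\ \mathcal H(\mu)+\frac1{2\gamma}W^2(\mu,\nu).$$

Let $\mathcal C(\mu,\nu)$ be the maximum of $\mathbb E\langle Y,X\rangle$ over couplings of $Y\sim\mu$ and $X\sim\nu$. Then $W^2(\mu,\nu)=M(\mu)+M(\nu)-2\mathcal C(\mu,\nu)$. Gluing couplings gives

$$|\mathcal C(\mu,\nu)-\mathcal C(\mu',\nu)|\le W(\mu,\mu')\sqrt{M(\nu)}.\tag{2}$$

### 2.3 Entropy and Fisher information

Let $\mathrm{Ent}(\mu)=\int\mu\log\mu$ and $\mathcal I(\mu)=\int|\nabla\log\mu|^2d\mu$. The Fisher information $\mathcal I$ is convex under mixtures and lower semicontinuous. If it is finite, then $\int\langle v,\nabla\log\mu\rangle d\mu=-\int\operatorname{div}v\,d\mu$ for Lipschitz $C^1$ fields $v$. We use the following facts, in which $\nu$ is absolutely continuous.

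- **F1** [3, Lemma 10.1.2, Section 10.4]. Let $V$ be smooth and convex with bounded Hessian. Let $\mu$ be the JKO step from $\nu$ for the functional $\int V\,d\mu+\mathrm{Ent}(\mu)$, and let $(X,Y)$ couple $(\nu,\mu)$ optimally. Then $\mathcal I(\mu)<\infty$ and $X=Y+\gamma\nabla V(Y)+\gamma\nabla\log\mu(Y)$.
- **F2** [3, Theorem 4.1.2], [23, Lemma 6]. If $\mu=\mathrm{JKO}_{\gamma\mathrm{Ent}}(\nu)$, then for every $\rho$,
$$W^2(\mu,\rho)+2\gamma(\mathrm{Ent}(\mu)-\mathrm{Ent}(\rho))\le W^2(\nu,\rho)-\gamma^2\mathcal I(\mu).$$
- **F3** (HWI inequality [21]). $\mathrm{Ent}(\mu)-\mathrm{Ent}(\rho)\ge-\sqrt{\mathcal I(\rho)}\,W(\mu,\rho)$.
- **F4** (Stam's inequality [5]). $\mathcal I(\mu)\ge2\pi e\,d\,\exp(2\,\mathrm{Ent}(\mu)/d)$.
- **F5.** If $\mu$ has a density and is within $u\sqrt d$ of a measure supported on at most $2^d$ points, then $-\mathrm{Ent}(\mu)\le\frac d2\log(8\pi eu^2)$.

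To see F5, couple $Y\sim\mu$ optimally with the discrete variable $Y'$. The differential entropy of $Y$ exceeds that of $Y-Y'$ by at most $d\log2$, and Gaussians maximize entropy at a given second moment.

## 3 The schemes and their implementations

Let $0<\lambda<L$ and $\gamma<1/L$. Let $\mathcal F(\lambda,L)$ be the class of $C^\infty$ potentials with $\lambda I\preceq\nabla^2F\preceq LI$ and minimizer $0$. The first three assumptions on the regularizer are those of [23].

- **B1.** $\mathcal H$ is proper and lower semicontinuous, and is finite only at absolutely continuous measures.
- **B2.** $\mathrm{JKO}_{\gamma\mathcal H}(\nu)$ is nonempty for every $\nu$.
- **B3.** $\mathcal H$ is convex along generalized geodesics.

The measure $\bar\mu=\mathrm{JKO}_{\gamma\mathcal H}(\delta_0)$ is then unique, by (7) below. Its mean radius $r=\int|y|\,d\bar\mu>0$ is the natural length of a proximal step.

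- **B4.** $\mathcal H$ is invariant under orthogonal maps, and $M(\bar\mu)\le d^2r^2$.

For the entropy, $\bar\mu=N(0,\gamma I)$ and $r\sim\sqrt{\gamma d}$. The moment condition holds whenever $\bar\mu$ is log-concave. Hence B4 also holds for $\int\mu^v$ with $v>1$, and for the constraint $\mu\le1$. These three examples are *internal energies*, that is, of the form $\int h(\mu(x))dx$ with $h$ possibly infinite.

Let $X_0\sim\mu_0$. The **FB scheme** and its particle are

$$\nu_{n+1}=(I-\gamma\nabla F)_\#\mu_n,\qquad\mu_{n+1}=\mathrm{JKO}_{\gamma\mathcal H}(\nu_{n+1}),\qquad X_{n+1}=T_{\nu_{n+1}}^{\mu_{n+1}}\big(X_n-\gamma\nabla F(X_n)\big).$$

The **JKO scheme** and its particle are $\mu_{n+1}=\mathrm{JKO}_{\gamma\mathcal G}(\mu_n)$ and $X_{n+1}=T_{\mu_n}^{\mu_{n+1}}(X_n)$.

A *query* at $x$ returns $F(x)$ and all derivatives of $F$ at $x$. An algorithm knows $\lambda,L,\gamma,\mathcal H,\mu_0,n$, receives $X_0$, and returns a point $\hat X$. It may be randomized and adaptive, and its computation is unlimited. We define:

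- $\mathsf q_n^{\rm part}(\varepsilon)$, the least query budget that guarantees $\|\hat X-X_n\|_2\le\varepsilon$ for all $F\in\mathcal F(\lambda,L)$;
- $\mathsf q_n^{\rm law}(\varepsilon)$, the least query budget that guarantees $W(\mathrm{law}(\hat X),\mu_n)\le\varepsilon$ for all $F\in\mathcal F(\lambda,L)$.

**Remark 1.** The second task asks for a single approximate sample, with no density and no transport map. Methods that train a network or evolve many particles are covered, with all their queries counted.

## 4 Lower bounds

### 4.1 Hiding a table in a potential

Fix $\alpha,\delta\in(0,1/3]$ and dimensions $k\ge\lfloor\alpha d\rfloor$ and $m\ge d/4$ with $k+m\le d$. For an integer $B$, let

$$\mathcal A=\{0,\dots,B-1\}^{\lfloor k/2\rfloor},\qquad K=\lfloor e^{d/200}\rfloor.$$

A *table* is a map $g$ from $\mathcal A$ to the unit sphere of $\mathbb R^m$. It is *sparse* if it takes at most $K$ values. It is *dense* if the law of a uniformly chosen entry is within $W$-distance $\delta$ of the uniform law on the sphere.

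**Lemma 1.** For a suitable $B=B(\alpha,\delta)$, there are a random dense table and a random sparse table with the following property. If a randomized procedure reads at most $q$ entries and outputs a number in $[-V_0,V_0]$, then its expected outputs on the two random tables differ by at most $2V_0q^2/K$.

Let $\psi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and let $\chi=1-\psi$. Let $Q$ be a multiple of $B$ and set $\Lambda=d^{10}Q$. Group the first $2\lfloor k/2\rfloor$ coordinates of $z\in\mathbb R^k$ into planar vectors $z_j$ with polar angles $\vartheta_j$. Define a label $\ell(z)\in\mathcal A$ and a cutoff by

$$\ell(z)_j=\Big\lfloor\frac{Q\vartheta_j}{2\pi}\Big\rfloor\bmod B,\qquad b(z)=\prod_j\psi(d^4|z_j|)\,\psi\big(d^4|\sin(Q\vartheta_j/2)|\big).$$

For $s>0$ and $w\in\mathbb R^m$, set

$$\Psi_g(z)=b(z)\,g(\ell(z)),\qquad f_{g,s}(z,w)=\langle\Psi_g(z/s),w\rangle\,\chi(\Lambda|w|/s).$$

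**Lemma 2.**

(a) The function $f_{g,s}$ is smooth, and it vanishes near $\{z=0\}$ and near the discontinuities of $\ell$. Near $(z,w)$ it depends on $g$ only through $g(\ell(z))$. For $0\le j\le3$ we have $\|\nabla^jf_{g,s}\|\le C(\Lambda/s)^{j-1}$, with $C$ absolute. The same statements hold for $\psi(|z|/R)f_{g,s}$ when $R\ge s$.

(b) Let $Z\sim N(0,I_k)$. The label $\ell(Z)$ is uniform and independent of $|Z|$. There is an open set $\Omega$ on which $b=1$, with $t\Omega\subset\Omega$ for $t\ge1$ and $\mathbb P(Z\notin\Omega)\le2d^{-3}$.

### 4.2 The first iteration

Take $\alpha=1/3$, $\delta=1/10$, $m=\lfloor d/3\rfloor$ and $k=d-2m$. Write $x=(z,w,v)\in\mathbb R^k\times\mathbb R^m\times\mathbb R^m$ and set

$$Q=Bd^{14},\qquad s=rd^{-28},\qquad a=\frac s{d^2\Lambda}=\frac{rd^{-54}}B.$$

With independent standard Gaussians $Z\in\mathbb R^k$ and $Z'\in\mathbb R^{2m}$, let

$$F_g(x)=\frac{\lambda+L}4|x|^2-\frac a\gamma f_{g,s}(z,w),\qquad X_0=(sZ,\ ad^{-2}Z').\tag{3}$$

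The forward step writes $a\Psi_g(Z)$ into the $w$ block. The backward step follows this direction if the table is dense, and nearly ignores it if the table is sparse.

**Proposition 3.** Assume B1–B4 and $\gamma(L-\lambda)\ge1/d$. Then $F_g\in\mathcal F(\lambda,L)$. The correlation $\Delta(g)=\mathbb E\langle(X_1)_w,\Psi_g(Z)\rangle$ is at least $r/2$ for dense $g$, and at most $r/9$ for sparse $g$.

**Theorem 4 (One step).** There is an absolute constant $d_0$ with the following property. Assume $d\ge d_0$, B1–B4, $\gamma<1/L$ and $\gamma(L-\lambda)\ge1/d$. Then there is a centered Gaussian $\mu_0$, with diagonal covariance and standard deviations in $[rd^{-60},r]$, for which the FB scheme satisfies

$$\mathsf q_1^{\rm part}(r/10)\ge e^{d/500}.$$

If $\mathcal H$ is an internal energy, then also

$$\mathsf q_1^{\rm law}(rd^{-60})\ge e^{d/500}.$$

The second bound cannot hold for every regularizer. If $\mathcal H$ is the indicator of $\{N(0,I)\}$, then $\mu_1$ is known in advance. For this regularizer, the first bound becomes a statement about optimal transport.

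**Corollary 5 (Brenier maps).** Fix $\varepsilon\in(0,1)$. For large $d$ there is a centered Gaussian $\mu_0$ with the following property. Given queries to a smooth $u$ with $(1-\varepsilon)I\preceq\nabla^2u\preceq I$, evaluating the Brenier map from $\nu=(\nabla u)_\#\mu_0$ to $N(0,I)$ with $L^2(\nu)$ error $\sqrt d/11$ needs at least $e^{d/500}-1$ queries in the worst case.

Here one query gives an exact sample of $\nu$, and the Brenier maps from $\mu_0$ to both $\nu$ and $N(0,I)$ are explicit.

### 4.3 Isotropic initialization

Theorem 4 uses an anisotropic start, and its sampling bound requires a small error. We now remove both restrictions for $\mathcal H=\mathrm{Ent}$. From here on, $c,C>0$ depend only on $\kappa=L/\lambda$, and all estimates are uniform in $\gamma$ and $g$.

Rescale space so that $\lambda+L=2$, and put $\eta=(L-\lambda)/8$. The constants $\alpha,\delta$ are chosen in Proposition 9. Let $k=\lfloor\alpha d\rfloor$, $m=d-k$, $x=(z,w)$, and

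$$Q=B,\qquad a=d^{14/\eta},\qquad s=d\Lambda a,\qquad R=2s\sqrt d.$$

Let $D=2\sup\psi'\ge2$. Let $U$ be the radial function with $U(0)=0$ and

$$\nabla U(z)=\omega(|z|)z,\qquad\omega(t)=1+\eta-2\eta\,\psi\big(1+D^{-1}\log(t/R)\big).$$

The hard potential is

$$F_g(z,w)=U(z)+\tfrac12|w|^2-a\,\psi(|z|/R)\,f_{g,s}(z,w).\tag{4}$$

Since $-\eta\le t\omega'(t)\le0$, the Hessian of $U$ has spectrum in $[1-2\eta,1+\eta]$. By Lemma 2, the last term of (4) has gradient at most $Ca$ and Hessian at most $C/d\le\eta/2$. So $\nabla^2F_g$ has spectrum in $[1-3\eta,1+3\eta]$, and $F_g\in\mathcal F(\lambda,L)$. Because $\gamma<1/L=1/(1+4\eta)$, the map $\Gamma=I-\gamma\nabla F_g$ satisfies

$$e^{-C\gamma}I\preceq\nabla\Gamma\preceq(1-\gamma\lambda)I.\tag{5}$$

Far from the origin, $z$ contracts more slowly than $w$, and $w$ settles on the table entry selected by $z$. Near the origin the order of the rates is reversed. The label is then erased while the entry survives. Let $J=\lceil1/\gamma\rceil$, so that $\gamma J\in[1,2]$.

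**Lemma 6.** There is $S=d^C$ with the following property. Let $x_0=S(Z,Z')\sim N(0,S^2I)$, with $Z\in\mathbb R^k$, and let $x_n=\Gamma^n(x_0)$. Fix a constant $A\ge1$ and a constant integer $t\ge1$. For large $d$ there is an integer $N$ with $tJ\le N\le C\gamma^{-1}\log d$, independent of $g$, such that

$$\big\|x_n-\big(0,\ A_n\sqrt d\,g(\ell(Z))\big)\big\|_2\le3\qquad\text{for }N-tJ\le n\le N.$$

Here $A_n$ is a function of $|Z|$, $A_{n+1}=(1-\gamma)A_n$, and $A\le A_n\le\bar A:=Ce^{Ct}A$. The constants $C$ do not depend on $\alpha,\delta,A,t$.

We start both schemes at $\mu_0=N(0,S^2I)$. The FB scheme is run with $F_g$. The JKO scheme is run, for $\gamma L\le1/2$, with the potential $\tilde F_g$ defined by the Legendre transform

$$\tfrac12|\cdot|^2+\gamma\tilde F_g=\big(\tfrac12|\cdot|^2-\gamma F_g\big)^*,\tag{6}$$

so that $(I+\gamma\nabla\tilde F_g)^{-1}=\Gamma$. The two schemes then obey the same inequalities.

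**Lemma 7.** For both schemes there is $\tilde\gamma\in[\gamma/2,\gamma]$ such that, for all $n$ and all $\rho$ of finite entropy:

- **P1.** $W^2(\mu_{n+1},\Gamma_\#\rho)+2\tilde\gamma\big(\mathrm{Ent}(\mu_{n+1})-\mathrm{Ent}(\Gamma_\#\rho)\big)\le(1-\gamma\lambda)^2W^2(\mu_n,\rho)$.
- **P2.** $\gamma\mathcal I(\mu_{n+1})\le4\big(\mathrm{Ent}(\Gamma_\#\mu_n)-\mathrm{Ent}(\mu_{n+1})\big)$.
- **P3.** $\|X_{n+1}-\Gamma(X_n)\|_2\le\gamma\sqrt{\mathcal I(\mu_{n+1})}$.
- **P4.** $M(\mu_{n+1})\le M(\mu_n)+2\gamma d$ and $M_4(\mu_{n+1})\le M_4(\mu_n)+12\gamma d\,M(\mu_{n+1})$.

**Lemma 8 (Tracking).** Suppose that, on a range of indices starting at $n_0$, measures $\rho_n$ satisfy $\mathcal I(\rho_n)\le\beta^2$ and $W(\Gamma_\#\rho_n,\rho_{n+1})\le\gamma\beta$. Put $e_n=W(\mu_n,\rho_n)$ and $h_n=\mathrm{Ent}(\mu_n)-\mathrm{Ent}(\rho_n)$. On this range,

$$e_n\le(1-\gamma\lambda)^{n-n_0}e_{n_0}+C\beta,\qquad h_n\ge-\beta e_n,\qquad\min_{n-J<j\le n}h_j\le C\Big(\beta^2+\max_{n-J\le j\le n}e_j^2\Big),$$

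where the last inequality requires $n\ge n_0+J$.

**Proposition 9.** One can choose $\alpha,\delta,c_0>0$ and an integer $t_0\ge1$, depending only on $\kappa$, so that the following holds for both schemes. There are $N\le C\gamma^{-1}\log d$ and $p=N-t_0J$, independent of $g$, with $M(\mu_n)\le Cd$ for $p\le n\le N$. Put

$$\theta=(1-\gamma)^{N-p},\qquad\Sigma=\sum_{n=p+1}^N\gamma\,\mathcal I(\mu_n),\qquad\mathcal D=\sum_{n=p}^{N-1}\gamma\Big(\|\nabla F_g-I\|_{\mu_n}+\sqrt{\mathcal I(\mu_{n+1})}\Big).$$

- If $g$ is sparse, then $\Sigma\ge c_0d$ and $\|X_N-\theta X_p\|_2\ge W(\mu_N,(\theta I)_\#\mu_p)\ge c_0\sqrt d$.
- If $g$ is dense, then $\Sigma\le c_0d/2$ and $\|X_N-\theta X_p\|_2\le\mathcal D\le c_0\sqrt d/2$.

We now return to the original units.

**Theorem 10 (Isotropic start).** For every $\kappa>1$ there are $c,C>0$ with the following property. Let $d\ge C$, $L/\lambda=\kappa$, $\gamma\in(0,1/L)$ and $\mathcal H=\mathrm{Ent}$. For each of the FB and JKO schemes there is $\mu_0=N(0,S^2I)$, with $S^2\le d^C/L$, such that

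$$\max_{n\le C\log d/(\gamma L)}\mathsf q_n^{\rm part}\Big(c\sqrt{d/L}\Big)\ge e^{cd}.$$

If $\gamma L\ge e^{-cd}$, then also

$$\max_{n\le C\log d/(\gamma L)}\mathsf q_n^{\rm law}\Big(c\,\gamma L\sqrt{d/L}\Big)\ge e^{cd}.$$

The target has radius of order $\sqrt{d/L}$. For fixed $\gamma L$, both errors are therefore a constant fraction of its radius. From the same start, Langevin Monte Carlo samples the target to such an accuracy with $O(\log d)$ queries [9].

**Corollary 11 (Gradient flow).** Let $\mu(t)$ be the Wasserstein gradient flow of $\mathcal G$ with $\mathcal H=\mathrm{Ent}$, started at the Gaussian used for the FB scheme in Theorem 10. Let

$$\dot X(t)=-\nabla F(X(t))-\nabla\log\mu(t)(X(t)),\qquad X(0)\sim\mu_0.$$

For some $t\le C\log d/L$, computing $X(t)$ from $X(0)$ with $L^2$ error $c\sqrt{d/L}$, for all $F\in\mathcal F(\lambda,L)$, needs at least $e^{cd}$ queries.

So every particle method that converges to this flow, whatever its discretization, needs exponentially many queries to reach this accuracy.

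**Remark 2.** A Lipschitz Hessian would not help, since the third derivative of (4) is $O(1/a)$.

**Remark 3.** For the FB scheme with $\gamma L\ge1/d$, the exponent in the sampling bound of Theorem 10 is optimal up to a factor $\log d$. In units where $L=1$, tabulate $\nabla F$ on a grid of mesh $d^{-C}$ in a ball of radius $d^C$. Then run the exact scheme for any potential in the class that matches these values. The JKO operator of the entropy is nonexpansive [12, Theorem 1.4], so the errors of the forward steps add up, and P4 controls the mass outside the ball. This uses $e^{O(d\log d)}$ queries.

### 4.4 Explicit potentials

**Corollary 12.** Assume that the decisional Diffie–Hellman problem is hard for polynomial-size circuits. Let $\mathcal H=\mathrm{Ent}$, and fix rational $\lambda<L$ and $\gamma<1/L$. No polynomial-time algorithm achieves any of the accuracies in Theorems 4 and 10, over the stated ranges of $n$. This holds even if it receives a program that evaluates $F$ and $\nabla F$ to any precision in polynomial time.

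## 5 A Gaussian illustration

This section is heuristic and is not used in the proofs. Take $F=|x|^2/2$ and $\mathcal H=\mathrm{Ent}$. By F1, the Gaussian FB iterates $N(0,\sigma_n^2I)$ satisfy

$$\sigma_{n+1}^2=(1-\gamma)^2\sigma_n^2+2\gamma-\gamma^2/\sigma_{n+1}^2.$$

The backward step adds about $2\gamma$ to the variance of a wide Gaussian, as the noise of Langevin Monte Carlo does. It adds only $2\gamma-\gamma^2$ to a cluster of unit variance. This correction is what removes the bias.

A mixture of $e^{cd}$ distant unit clusters looks like a wide Gaussian until some cluster has been seen twice. The JKO operator applies the correction to the mixture and, to leading order, does not apply it to the wide Gaussian. An implementation must therefore distinguish the two.

## 6 Conclusion

Under the assumptions that give the Wasserstein proximal gradient algorithm its dimension-free rate, its iterates cannot be simulated with subexponentially many queries. The obstruction covers the standard internal energies and every condition number above one. For the entropy it extends to the JKO scheme and to deterministic trajectories of the gradient flow.

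These are worst-case results. They use either an anisotropic Gaussian start or an isotropic one that is polynomially wider than the target. They do not cover warm starts, the start $N(0,I/L)$, or schemes that change the proximal step, such as [7, 25].

# Appendix

## A Proof of Lemma 1

Split $\mathbb R$ into $P$ intervals of equal Gaussian mass, where $P\ge2$ is a power of two. For $G\sim N(0,I_m)$, let $\bar G\ne0$ be obtained by replacing each coordinate by the conditional mean of its interval. By martingale convergence, $\mathbb E|G-\bar G|^2=\varepsilon_Pm$ with $\varepsilon_P\to0$ as $P\to\infty$. The normalized vectors differ by at most $\min(2,\,2|G-\bar G|/|G|)$. Hence, for $P=P(\delta)$ and large $m$,

$$\mathbb E\Big|\frac G{|G|}-\frac{\bar G}{|\bar G|}\Big|^2\le8\varepsilon_P+4\,\mathbb P(|G|^2<m/2)\le\delta^2/4.$$

So $\bar G/|\bar G|$ defines a map $\iota$ from $\{1,\dots,P\}^m$ to the sphere. It sends the uniform law to within $\delta/2$ of the uniform law on the sphere.

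Let $B\ge(2P)^{3/\alpha}$ be a power of two, so that $|\mathcal A|\ge2^dP^m$. Extend $\iota$ to $\mathcal A$ by reading the first $m\log_2P$ bits. Let $\tau$ be a uniform permutation of $\mathcal A$. Let $h$ be an independent uniform function from $\mathcal A$ to a fixed subset of size $K$. The table $\iota\circ\tau$ is dense, and $\iota\circ\tau\circ h$ is sparse.

We may assume that the procedure never reads an entry twice. Until two of its labels collide under $h$, the values of $\tau\circ h$ form a uniform sample without replacement, as do the values of $\tau$. The two runs can therefore be coupled to agree except with probability $q^2/K$. ∎

## B Proof of Lemma 2

(a) The cutoff $b$ vanishes near the sets $\{z_j=0\}$ and near the rays $\vartheta_j\in(2\pi/Q)\mathbb Z$. These contain all discontinuities of $\ell$. This gives smoothness and the dependence on one entry.

On the support of $b$ we have $|z_j|\ge d^{-4}$. There, each of the at most $d$ factors of $b$ has $i$-th derivative bounded by $C(d^8Q)^i$, for $i\le3$. Hence $\|\nabla^i\Psi_g\|\le C(d^9Q)^i\le C\Lambda^i$.

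The $i$-th derivative of $w\mapsto w\,\chi(\Lambda|w|/s)$ is at most $C(\Lambda/s)^{i-1}$. That of $\psi(|z|/R)$ is at most $CR^{-i}\le C(\Lambda/s)^i$. The Leibniz rule gives the stated bounds.

(b) The angles $\vartheta_j$ of $Z$ are independent and uniform. They are also independent of the radii and of any unpaired coordinate. This gives the first claim.

Let $\Omega$ be the set where all arguments of $\psi$ in the definition of $b$ exceed $2$. Each of these at most $d$ conditions fails with probability at most $2d^{-4}$, and each is preserved by dilations with $t\ge1$. ∎

## C Proof of Proposition 3

The Hessian of $(a/\gamma)f_{g,s}$ is at most $C/(\gamma d^2)\le(L-\lambda)/2$. Since $f_{g,s}$ vanishes near $0$, we have $F_g\in\mathcal F(\lambda,L)$.

**The forward step.** Write $X=X_0-\gamma\nabla F_g(X_0)$ and $Y=X_1$. Put $s'=(1-\gamma(\lambda+L)/2)s\in(0,s)$. The forward map is 1-Lipschitz, fixes $0$, and sends $(sZ,0,0)$ to

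$$\tilde X=(s'Z,\ a\Psi_g(Z),\ 0).$$

Hence $\|X\|_2\le s\sqrt d$ and $\|X-\tilde X\|_2\le ad^{-3/2}$. Let $\tilde\nu$ be the law of $\tilde X$, and let $\nu'$ be the law of $(s'Z,0,0)$.

**The output is close to $\bar\mu$.** The functional $\mathcal V=\gamma\mathcal H+M/2$ is 1-strongly convex along geodesics, and $\bar\mu$ minimizes it. Therefore

$$\mathcal V(\mu)\ge\mathcal V(\bar\mu)+\tfrac12W^2(\mu,\bar\mu).\tag{7}$$

In particular $\bar\mu$ is unique, hence rotation invariant. The measure $\mu_1$ minimizes $\mathcal V-\mathcal C(\cdot,\nu_1)$. So (2) and (7) give

$$W(\mu_1,\bar\mu)\le2s\sqrt d,\qquad\|Y\|_2\le2dr.\tag{8}$$

**Sparse tables.** The function $y\mapsto\max_{u\in g(\mathcal A)\cup\{0\}}\langle y_w,u\rangle$ is 1-Lipschitz and dominates $\langle y_w,\Psi_g(Z)\rangle$. A linear form of norm one, evaluated at a uniform unit vector of $\mathbb R^d$, is sub-Gaussian with variance proxy $1/d$. By rotation invariance and (8),

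$$\Delta(g)\le r\sqrt{2\log(K+1)/d}+2s\sqrt d=(1/10+o(1))\,r\le r/9.$$

**Dense tables.** The pair $(X,Y)$ is an optimal coupling. Using (2) and (8),

$$\begin{aligned}a\Delta(g)&=\mathbb E\langle Y,\tilde X\rangle-\mathbb E\langle Y_z,s'Z\rangle\\&\ge\mathcal C(\mu_1,\nu_1)-\mathcal C(\mu_1,\nu')-2ard^{-1/2}\\&\ge\mathcal C(\bar\mu,\tilde\nu)-\mathcal C(\bar\mu,\nu')-4s^2d-3ard^{-1/2}.\end{aligned}\tag{9}$$

Since $s^2d=Bar/d$, the last two terms are $o(ar)$. It remains to construct a good coupling of $\bar\mu$ and $\tilde\nu$.

Let $\bar Y\sim\bar\mu$. Let $G\sim N(0,I_k)$ be the monotone radial rearrangement of $\bar Y_z$. Then $G$ is a positive multiple of $\bar Y_z$, and $\mathcal C(\bar\mu,\nu')=s'\,\mathbb E\langle\bar Y_z,G\rangle$.

The direction $\Theta=\bar Y_w/|\bar Y_w|$ is uniform and independent of $(\bar Y_z,|\bar Y_w|)$. Since $g$ is dense, we can draw a uniform label $\ell'$, using only $\Theta$ and fresh randomness, such that $\mathbb E\langle\Theta,g(\ell')\rangle\ge1-\delta^2/2$.

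Write the angles of $G$ as

$$\vartheta_j=\frac{2\pi}Q\big(Bi_j+\ell(G)_j+u_j\big),\qquad i_j\in\{0,\dots,Q/B-1\},\quad u_j\in[0,1).$$

The three components are independent and uniform. Let $G^*$ be obtained by replacing $\ell(G)$ with $\ell'$. As $\ell'$ is independent of $G$, the vector $G^*$ is standard Gaussian. Moreover, $\ell(G^*)=\ell'$ and $b(G^*)=b(G)$.

Each plane has been rotated by at most $2\pi B/Q=2\pi d^{-14}$, so

$$\langle\bar Y_z,G^*\rangle\ge(1-2\pi^2d^{-28})\langle\bar Y_z,G\rangle.$$

Coupling $\bar Y$ with $(s'G^*,a\Psi_g(G^*),0)\sim\tilde\nu$ yields

$$\mathcal C(\bar\mu,\tilde\nu)-\mathcal C(\bar\mu,\nu')\ge a(1-\delta^2/2)\,\mathbb E\big[b(G)|\bar Y_w|\big]-2\pi^2d^{-28}\cdot s\sqrt d\cdot dr.$$

The last term equals $2\pi^2Bar\,d^{-1/2}=o(ar)$. By rotation invariance, $\mathbb E|\bar Y_w|=(3^{-1/2}+o(1))r$. By Lemma 2 and Cauchy–Schwarz, the factor $b(G)$ lowers this expectation by at most $dr\sqrt{2d^{-3}}=o(r)$. Since $0.995/\sqrt3>1/2$, inequality (9) gives $\Delta(g)\ge r/2$. ∎

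## D Proof of Theorem 4 and Corollary 5

We use the instance (3). By Lemma 2, a query to $F_g$ can be answered by reading one entry of $g$. Keep the notation of Appendix C and put $R_0=d^3r$. By (8),

$$\mathbb E\big[|Y|\mathbf 1_{|Y|>R_0}\big]\le4r/d.\tag{10}$$

**Particles.** Take an algorithm with $q$ queries and error $r/10$. Draw $X_0$ and run the algorithm. Read one more entry to compute $\langle\hat X_w,\Psi_g(Z)\rangle$, and clip this number to $[-R_0,R_0]$.

By (10), the expected result is within $r/10+4r/d$ of $\Delta(g)$. By Proposition 3, it is larger for dense tables than for sparse ones by at least $r/6$. Lemma 1 gives $(q+1)^2\ge K/(12d^3)$, hence $q\ge e^{d/500}$.

**Laws.** Define

$$H_0(y)=\langle y_w,y_v\rangle\,\chi(|y|/R_0),\qquad\zeta=(0,\ \nabla_vH_0,\ -\nabla_wH_0).$$

The field $\zeta$ is smooth, compactly supported and divergence free. It equals $(0,y_w,-y_v)$ for $|y|\le R_0$, and $|\zeta(y)|\le C|y|$ everywhere.

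Its flow $\Xi_t$ preserves volume, and therefore preserves every internal energy. By optimality of $\mu_1$, the function $t\mapsto\mathbb E|\Xi_t(Y)-X|^2$ is minimal at $t=0$. Differentiating gives $\mathbb E\varphi(Y)=\mathbb E\langle\zeta(Y),X\rangle$, where

$$\varphi(y)=\langle\zeta(y),y\rangle=(|y_w|^2-|y_v|^2)\,\chi(|y|/R_0).$$

Replacing $X$ by $\tilde X$ costs at most $Cdr\cdot ad^{-3/2}$. With (10), this gives

$$\int\varphi\,d\mu_1=a\Delta(g)+o(ar).$$

The function $\varphi$ is bounded by $4R_0^2$ and is $CR_0$-Lipschitz. A sampling error of $rd^{-60}$ changes its mean by at most $Cr^2d^{-57}=o(ar)$. So $\mathbb E\varphi(\hat X)$ is larger for dense tables than for sparse ones by at least $ar/3$. Lemma 1 gives $q^2\ge Kar/(24R_0^2)\ge Kd^{-61}$, hence $q\ge e^{d/500}$.

**Corollary 5.** Take $\gamma=1$, $L=\varepsilon$, $\lambda=\varepsilon/2$ and $u=\frac12|\cdot|^2-F$. Let $\mathcal H$ be $0$ at $N(0,I)$ and $+\infty$ elsewhere. Then B1–B4 hold and $r=(1+o(1))\sqrt d$. The particle $X_1$ is the image of $\nabla u(X_0)$ under the Brenier map, and computing $\nabla u(X_0)$ costs one query. ∎

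## E Proof of Lemma 6

We use $da\le R\le d^{12}a$ and Bernoulli's inequality in the form

$$1-\gamma\omega_2\le(1-\gamma\omega_1)^{\omega_2/\omega_1}\qquad(0<\omega_1\le\omega_2\le L).\tag{11}$$

Let $E$ be the event that $\sqrt k/2\le|Z|\le2\sqrt k$ and $|Z'|\le2\sqrt d$. Its complement has probability at most $e^{-ck}$. Write $x_n=(z_n,w_n)$; in this appendix, subscripts denote time.

**The unperturbed trajectory.** Let $x_n^0=(z_n^0,w_n^0)$ be gradient descent from $x_0$ for $U(z)+|w|^2/2$. By (5) and the bound $Ca$ on the gradient of the perturbation,

$$|x_n-x_n^0|\le Ca\qquad\text{for all }n.$$

Let $n_1$ be the largest $n$ with

$$\tfrac12S\sqrt k\,(1-\gamma(1-\eta))^n\ge2e^DR.$$

Since $\omega=1-\eta$ beyond $e^DR$, on $E$ we have $|z_n^0|\ge2e^DR$ for $n\le n_1$, and $|z^0_{n_1}|\le CR$. By (11), if the exponent in $S=d^C$ is large enough,

$$3S\sqrt d\,\big(1-\gamma(1-\eta/2)\big)^{n_1}\le3S\sqrt d\,(CR/S)^{1+\eta/2}\le1.\tag{12}$$

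In particular, $|w^0_n|\le1$ on $E$ for $n\ge n_1$.

Choose a deterministic $n_2\in[n_1,n_1+CJ]$ such that $|z^0_{n_2}|\le R/2$ on $E$. Then $|z_{n_2}|\le R$ and $|w_{n_2}|\le Ca$ on $E$. The potential is quadratic on $\{|z|\le R\}$. So, with $\tau_n=(1-\gamma)^{n-n_2}$,

$$w_n=\tau_nw_{n_2},\qquad|z_n|\le R\,\tau_n^{1+\eta}\qquad\text{on }E,\text{ for }n\ge n_2.\tag{13}$$

**The trajectory when $Z\in\Omega$.** Work on $E\cap\{Z\in\Omega\}$ and put $u=g(\ell(Z))$. Suppose that $z$ is a positive multiple of $Z$ with $|z|\ge R$. Then $z/s\in\Omega$, so $\Psi_g(\cdot/s)$ equals $u$ near $z$.

By induction, the trajectory $x'_n=\Gamma^n(SZ,au)$ has the form $(R_nZ/|Z|,\ a_nu)$, with $R_n>0$, $0<a_n\le a$ and

$$R_{n+1}=(1-\gamma\omega(R_n))R_n+\frac{\gamma aa_n}R\,\psi'(R_n/R),\qquad a_{n+1}=(1-\gamma)a_n+\gamma a\,\psi(R_n/R).$$

Thus $a_n$ depends only on $|Z|$.

For $n\le n_1$, the perturbation is locally independent of $z$ along both $x_n$ and $x_n'$. Both trajectories therefore have $z$ component $z_n^0$, and $a_n=a$. It follows that $a_{n_2}\in[c_1a,a]$ for a constant $c_1>0$.

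Up to time $n_1$, the difference $x_n-x'_n$ lies in the $w$ block, where $\nabla^2_{ww}F_g\succeq(1-\eta/2)I$. By (12), $|x_{n_1}-x'_{n_1}|\le1$. By (5), this bound persists. Hence $|w_n-\tau_na_{n_2}u|\le1$ for $n\ge n_2$.

**The final window.** Let $N$ be the largest $n$ with $c_1a\tau_n\ge A\sqrt d$. Then $N\le C\gamma^{-1}\log d$, and $N-tJ\ge n_2$ for large $d$. Define $A_n=\tau_na_{n_2}/\sqrt d$, with the convention $a_{n_2}=a$ when $|Z|\notin[\sqrt k/2,2\sqrt k]$.

For $N-tJ\le n\le N$ we have

$$A\le A_n\le a\tau_n/\sqrt d\le Ce^{Ct}A.$$

In particular $\tau_n\le d/a$. Then (13) gives $|z_n|\le d^{14}a^{-\eta}=1$ on $E$.

We bound the error in the statement on three events.

- On $E\cap\{Z\in\Omega\}$ it is at most $2$.
- On $E\cap\{Z\notin\Omega\}$ it is at most $C\bar A\sqrt d$, and this event has probability at most $2d^{-3}$.
- Outside $E$ it is at most $|x_0|+\bar A\sqrt d$, and this event has probability at most $e^{-ck}$.

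The last two events contribute $o(1)$ in $L^2$. ∎

## F Proof of Lemma 7

Write $X=X_n$, $Y=X_{n+1}$ and $\xi=\nabla\log\mu_{n+1}(Y)$.

**FB scheme.** By F1, $Y=\Gamma(X)-\gamma\xi$, which gives P3. Applying F2 to $\Gamma_\#\rho$ and using (5) gives P1 with $\tilde\gamma=\gamma$. Applying F2 to $\Gamma_\#\mu_n$ gives P2.

**JKO scheme.** Let $\Phi=\frac12|\cdot|^2+\gamma\tilde F_g$, so that $\nabla\Phi^*=\Gamma$. By F1, $Y=\Gamma(X-\gamma\xi)$, which gives P3.

Consider the cost $\mathsf c(x,y)=\Phi^*(x)+\Phi(y)-\langle x,y\rangle$. It has the same optimal couplings as the quadratic cost, and it is $(1-\gamma\lambda)^{-1}$-strongly convex in $y$. The quantity $\mathsf c(x,\Gamma x')$ is the Bregman divergence of $\Phi^*$. Since $\gamma L\le1/2$,

$$\tfrac14|x-x'|^2\le\mathsf c(x,\Gamma x')\le\tfrac{1-\gamma\lambda}2|x-x'|^2.\tag{14}$$

By definition of the scheme, $Y$ minimizes $\gamma\,\mathrm{Ent}(\mathrm{law}(Y))+\mathbb E\,\mathsf c(X,Y)$. Let $Y'=T_{\mu_n}^{\Gamma_\#\rho}(X)$. The laws of $(1-t)Y+tY'$ form a generalized geodesic, along which the entropy is convex. Minimality at $t=0$ and strong convexity give

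$$\gamma\,\mathrm{Ent}(\mu_{n+1})+\mathbb E\,\mathsf c(X,Y)+\frac{\|Y-Y'\|_2^2}{2(1-\gamma\lambda)}\le\gamma\,\mathrm{Ent}(\Gamma_\#\rho)+\mathbb E\,\mathsf c(X,Y').$$

The coupling $(X,Y')$ is optimal for $\mathsf c$. By (14), its cost is at most $\frac{1-\gamma\lambda}2W^2(\mu_n,\rho)$. Dropping $\mathbb E\,\mathsf c(X,Y)\ge0$ gives P1 with $\tilde\gamma=\gamma(1-\gamma\lambda)$. Taking $\rho=\mu_n$ and using $\mathsf c(X,Y)\ge\gamma^2|\xi|^2/4$ gives P2.

**Moments.** Let $\phi$ be a radial convex $C^2$ function with bounded Hessian. In both schemes,

$$\phi(X)\ge\phi(Y)+\gamma\langle\nabla\phi(Y),\xi\rangle.$$

For FB this follows from convexity and $|\Gamma X|\le|X|$. For JKO it follows from convexity and $\langle Y,\nabla\tilde F_g(Y)\rangle\ge0$. Integrating by parts,

$$\mathbb E\phi(Y)\le\mathbb E\phi(X)+\gamma\,\mathbb E\,\Delta\phi(Y).$$

The choice $\phi=|\cdot|^2$ gives the first part of P4. For the second, take $\phi(y)=\phi_j(|y|)$ with $\phi_j(0)=\phi_j'(0)=0$ and $\phi_j''(t)=12\min(t,j)^2$. Then $\Delta\phi\le12d|y|^2$, and $\phi$ increases to $|y|^4$ as $j\to\infty$. ∎

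## G Proof of Lemma 8

The bound $h_n\ge-\beta e_n$ is F3. By (5), the map $\Gamma^{-1}$ is $C$-Lipschitz. Applying P1 with $\rho=\Gamma^{-1}_\#\rho_{n+1}$ gives

$$e_{n+1}^2+2\tilde\gamma h_{n+1}\le\big((1-\gamma\lambda)e_n+C\gamma\beta\big)^2.\tag{15}$$

Inserting $h_{n+1}\ge-\beta e_{n+1}$ and solving the quadratic inequality gives $e_{n+1}\le(1-\gamma\lambda)e_n+C\gamma\beta$. Iterating proves the first claim.

The right side of (15) is at most $e_n^2+C\gamma(\beta^2+e_n^2)$. Summing over $J$ consecutive indices and using $\gamma J\in[1,2]$ proves the last claim. ∎

## H Proof of Proposition 9

Let $G\sim N(0,I_d)$ be independent of $x_0$.

**Bounds for every table.** Apply Lemma 8 to the laws $\rho_n$ of $x_n+G$, with $\beta=2\sqrt d$. The hypotheses hold because $\mathcal I(\rho_n)\le d$ and

$$|\Gamma(x_n+G)-x_{n+1}-G|\le\gamma L|G|.$$

Since $e_0\le\sqrt d$, we get $e_n\le C\sqrt d$ for all $n$. Since $\mathrm{Ent}(\rho_n)\le0$, any $J$ consecutive positive indices contain one with $\mathrm{Ent}(\mu_j)\le Cd$. By P2 and (5), $\mathrm{Ent}(\mu_{j+1})\le\mathrm{Ent}(\mu_j)+C\gamma d$. Therefore

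$$W(\mu_n,\mathrm{law}(x_n))\le C\sqrt d\quad(n\ge0),\qquad\mathrm{Ent}(\mu_n)\le Cd\quad(n\ge J).\tag{16}$$

These constants do not depend on $\alpha$ or $\delta$.

**Order of the constants.** The sparse case below fixes $c_0$ and $t_0$ using only the constants in (16). We then take a small $\varepsilon\in(0,1/3)$ and apply Lemma 6 with

$$A=1/\varepsilon,\qquad t=t_0+1+\lceil\lambda^{-1}\log(1/\varepsilon)\rceil.$$

Finally we choose $\alpha,\delta$ so that $\bar A(3\sqrt\alpha+\delta)\le\varepsilon$. In particular, $k\le\varepsilon^2d$. Put $n_0=N-tJ$. By Lemma 6 and (16), $M(\mu_n)\le C\bar A^2d$ for $n_0\le n\le N$. This is the stated moment bound once $\varepsilon$ is fixed.

**Sparse tables.** Round $A_n\sqrt d$ to an integer in Lemma 6. The resulting vector takes at most $K(\bar A\sqrt d+1)\le2^d$ values. By (16), each $\mu_n$ with $p\le n\le N$ is within $C_1\sqrt d$ of a measure supported on at most $2^d$ points. The constant $C_1$ does not depend on $\varepsilon$ or $t_0$.

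By F4 and F5, $\mathcal I(\mu_n)\ge d/(4C_1^2)$. Hence $\Sigma\ge d/(4C_1^2)$.

By F5 and the entropy bound in (16), $\mu_N$ is at distance at least $c_2\sqrt d$ from every measure supported on at most $2^d$ points. On the other hand, $(\theta I)_\#\mu_p$ is within $\theta C_1\sqrt d\le e^{-t_0}C_1\sqrt d$ of such a measure. Choose $t_0$ with $e^{-t_0}C_1\le c_2/2$, and set $c_0=\min(c_2/2,\,1/(4C_1^2))$. Both claims for sparse tables follow.

**Dense tables.** In this paragraph, constants $C$ may depend on $t_0$ but not on $\varepsilon$. Let $\rho_n$ now be the law of $A_nG$. By convexity of the Fisher information, $\mathcal I(\rho_n)\le d/A^2=\varepsilon^2d$.

The map $\nabla F_g-I$ is 1-Lipschitz and vanishes on $\{z=0\}$. Hence

$$\|\nabla F_g-I\|_{\rho_n}\le\bar A\sqrt k\le\varepsilon\sqrt d.$$

Since $A_{n+1}=(1-\gamma)A_n$, it follows that $W(\Gamma_\#\rho_n,\rho_{n+1})\le\gamma\varepsilon\sqrt d$. So Lemma 8 applies with $\beta=\varepsilon\sqrt d$.

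The label $\ell(Z)$ is independent of $A_n$. Couple $g(\ell(Z))$ with $G_w/|G_w|$, and use $\big\||G_w|-\sqrt d\big\|_2\le\sqrt k+\sqrt2$. This gives

$$W\Big(\rho_n,\ \mathrm{law}\big(0,A_n\sqrt d\,g(\ell(Z))\big)\Big)\le\bar A(3\sqrt\alpha+\delta)\sqrt d\le\varepsilon\sqrt d.$$

With Lemma 6 and (16), we obtain $e_{n_0}\le C\sqrt d$. By Lemma 8 and the choice of $t$, there is $p'\in(p-J,p]$ such that

$$e_n\le C\varepsilon\sqrt d\quad(p-J\le n\le N),\qquad h_{p'}\le C\varepsilon^2d,\qquad h_N\ge-C\varepsilon^2d.\tag{17}$$

On $\{|z|\le R\}$, all but $k$ eigenvalues of $\nabla\Gamma$ equal $1-\gamma$. Also $\mu_n(|z|>R)\le M(\mu_n)/R^2=o(1)$. The change of variables formula and (5) give

$$\mathrm{Ent}(\Gamma_\#\mu_n)\le\mathrm{Ent}(\mu_n)-d\log(1-\gamma)+C\gamma\varepsilon^2d.$$

By scaling, $\mathrm{Ent}(\rho_{n+1})=\mathrm{Ent}(\rho_n)-d\log(1-\gamma)$. Thus P2 becomes

$$\gamma\,\mathcal I(\mu_{n+1})\le4(h_n-h_{n+1})+C\gamma\varepsilon^2d.$$

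Summing from $p'$ to $N-1$ and using (17) gives $\Sigma\le C\varepsilon^2d$.

Next, $\|\nabla F_g-I\|_{\mu_n}\le\varepsilon\sqrt d+e_n$. With Cauchy–Schwarz, this gives $\mathcal D\le C\varepsilon\sqrt d$. By P3, the $n$-th term of $\mathcal D$ bounds $\|X_{n+1}-(1-\gamma)X_n\|_2$. Hence $\|X_N-\theta X_p\|_2\le\mathcal D$. Taking $\varepsilon$ small enough finishes the proof. ∎

## I Proof of Theorem 10

**The instances are admissible.** For the FB scheme, $F_g\in\mathcal F(\lambda,L)$ and each query reads one entry.

For the JKO scheme, let $(\lambda_0,L_0)$ denote the parameters in the theorem. Apply the construction with

$$L=\frac{L_0}{1+\gamma L_0}\in[L_0/2,L_0],\qquad\lambda=\frac{2L}{1+\kappa}\ge\frac{\lambda_0}{1+\gamma\lambda_0}.$$

Then $\gamma L\le1/2$, and $L/\lambda$ depends only on $\kappa$. The Hessian of $\tilde F_g$ at $\Gamma(x)$ is $\nabla^2F_g(x)\,(I-\gamma\nabla^2F_g(x))^{-1}$. So $\tilde F_g\in\mathcal F(\lambda_0,L_0)$.

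We check that a query to $\tilde F_g$ also reads one entry. Call a *cell* an open set obtained by confining each planar component of $z$ to one of the $Q$ open sectors. The gradient step for the unperturbed potential maps each cell onto itself.

Now keep the perturbation in (4) in one cell only. The resulting gradient step is still a bijection of $\mathbb R^d$, and it maps the complement of that cell onto itself. So it maps the cell onto itself, and on the cell it equals $\Gamma$. Consequently $\Gamma^{-1}(y)$ lies in the same cell as $y$, or both lie on cell boundaries, near which the perturbation vanishes. By (6), $\tilde F_g$ is determined near $y$ by the entry attached to the cell of $y$.

We work in the units of Section 4.3. By P4, $M_4(\mu_n)\le d^C$ for $n\le N$.

**Particles.** Suppose that $X_p$ and $X_N$ can each be computed with $q$ queries and error $\varepsilon\sqrt d$. Run both algorithms on the same $X_0$ and form

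$$\hat V=\min\big(|\hat X_N-\theta\hat X_p|,\ V_0\big).$$

By the fourth moment bound, there is $V_0=d^C$ such that truncation at $V_0$ changes $\|X_N-\theta X_p\|_2$ by at most $1$. Proposition 9 gives

$$\|\hat V\|_2\ge(c_0-2\varepsilon)\sqrt d-1\quad\text{(sparse)},\qquad\|\hat V\|_2\le(c_0/2+2\varepsilon)\sqrt d\quad\text{(dense)}.$$

Take $\varepsilon=c_0/16$. Lemma 1, applied to $\hat V^2$, yields $q^2\ge Kd^{-C}$.

**Laws.** For the FB scheme, square the identity in F1 and integrate by parts. This gives

$$\gamma^2\mathcal I(\mu_{n+1})=M(\mu_n)-M(\mu_{n+1})-\gamma\int\varphi\,d\mu_n+2\gamma d,$$

where $\varphi(x)=\langle\nabla F_g(x),\,2x-\gamma\nabla F_g(x)\rangle$. For the JKO scheme, the same computation gives

$$\gamma^2\mathcal I(\mu_{n+1})=M(\mu_n)-M(\mu_{n+1})-\gamma\int\varphi\,d\mu_{n+1}+2\gamma d+2\gamma^2\int\Delta\tilde F_g\,d\mu_{n+1},$$

now with $\varphi(x)=\langle\nabla\tilde F_g(x),\,2x+\gamma\nabla\tilde F_g(x)\rangle$. On $\{|z|\le R/2\}$, the potential $\tilde F_g$ is a quadratic that does not depend on $g$. For $p\le n<N$, the last integral is therefore a known constant plus $o(d)$.

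Sum over $p\le n<N$. For both schemes, up to a known constant and an error $\gamma\cdot o(d)$,

$$\gamma\Sigma\quad\text{equals}\quad M(\mu_p)-M(\mu_N)-\gamma\sum_n\int\varphi\,d\mu_n,\tag{18}$$

where the sum has $N-p$ terms with indices in $[p,N]$. The coefficients of the integrals on the right have total absolute value at most $2+2t_0$. Each integrand $\phi\in\{|\cdot|^2,\varphi\}$ can be evaluated with at most one query. It satisfies $\phi(0)=0$ and

$$|\phi(x)-\phi(x')|\le C(|x|+|x'|)\,|x-x'|.$$

Suppose that every $\mu_n$ with $p\le n\le N$ can be sampled with $q$ queries and error $\varepsilon\gamma\sqrt d$, where $\varepsilon\le1$. Clip each integrand to $[-V_0,V_0]$ with $V_0=d^C/\gamma$. There are three sources of error for each integral.

- Clipping changes it by at most $\gamma$, by the fourth moment bound.
- Replacing $\mu_n$ by the output law changes the clipped integral by at most $C\varepsilon\gamma d$, since $M(\mu_n)\le Cd$.
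- By Lemma 1, the averages of the resulting integral over the two random tables differ by at most $2V_0(q+1)^2/K$.

By Proposition 9, the averages of $\gamma\Sigma$ over the two random tables differ by at least $c_0\gamma d/2$. Hence

$$c_0\gamma d/2\le C\varepsilon\gamma d+\gamma\cdot o(d)+CV_0(q+1)^2/K.$$

For a small constant $\varepsilon$, this forces $(q+1)^2\ge\gamma^2Kd^{-C}$. If $\gamma L\ge e^{-cd}$ with $c$ small enough, then $q\ge e^{cd}$. ∎

## J Proof of Corollary 11

The flow has a smooth positive density, and its velocity field is square integrable. So $X(t)$ is defined almost surely and has law $\mu(t)$ [3, Proposition 8.1.8].

The FB iterates satisfy, for every $\rho$,

$$W^2(\mu_{n+1},\rho)\le W^2(\mu_n,\rho)-2\gamma\big(\mathcal G(\mu_{n+1})-\mathcal G(\rho)\big)$$

by [23, Proposition 8]. The measures $\mu'_n=\mu(n\gamma)$ satisfy the same inequality, by the evolution variational inequality [3, Theorem 11.1.4] and the monotonicity of $\mathcal G$ along the flow. Use the first inequality with $\rho=\mu'_{n+1}$ and the second with $\rho=\mu_n$. Adding them and summing over $n$ gives

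$$W^2(\mu_n,\mu(n\gamma))\le2\gamma\big(\mathcal G(\mu_0)-\min\mathcal G\big).$$

Neither $F_g$ nor $\mu_0$ depends on $\gamma$. Fix $d$, and let $\gamma\to0$ along a sequence for which $\gamma p$ converges to some $t'$. Then $\gamma N\to t''=t'+t_0$ and $\theta\to e^{-t_0}$. These times do not depend on $g$.

For sparse tables, the Wasserstein lower bound of Proposition 9 passes to the limit, so

$$\|X(t'')-e^{-t_0}X(t')\|_2\ge c_0\sqrt d.$$

For dense tables, the differential equation, Fatou's lemma and the lower semicontinuity of $\mathcal I$ give

$$\|X(t'')-e^{-t_0}X(t')\|_2\le\int_{t'}^{t''}\Big(\|\nabla F_g-I\|_{\mu(t)}+\sqrt{\mathcal I(\mu(t))}\Big)dt\le\liminf_{\gamma\to0}\mathcal D\le c_0\sqrt d/2.$$

The fourth moment bound also passes to the limit. The particle test of Appendix I now applies at the times $t'$ and $t''$. ∎

## K Proof of Corollary 12

Peikert and Waters [22] prove the following under the decisional Diffie–Hellman assumption. For any input length polynomial in the security parameter, one can efficiently sample a circuit in one of two computationally indistinguishable modes. In the first mode the circuit is injective. In the second, its number of values is at most the order of the group.

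Identify $\mathcal A$ with bit strings of length $\Theta(d)$, and use a group of order $2^{\Theta(\sqrt d)}\le K$. Let $f$ be the sampled circuit. Let $h$ be a pairwise independent hash function with values in $\{1,\dots,P\}^m$, and set $g=\iota\circ h\circ f$.

In the second mode, $g$ is sparse. In the first mode, the leftover hash lemma [13] bounds the expected total variation distance between the law of $h(f(\ell))$, for uniform $\ell$, and the uniform law by

$$\sqrt{P^m/|\mathcal A|}\le2^{-d/2}.$$

Since $\iota$ has accuracy $\delta/2$, the table $g$ is then dense with probability $1-o(1)$.

With the usual explicit choice of $\psi$, the potentials (3) and (4) and their gradients can be evaluated from $(f,h)$ to any precision in polynomial time. The same is true of (6), by strongly convex minimization. The indices $p$ and $N$ do not depend on $g$ and can be hardwired.

Each test in Appendices D and I uses polynomially bounded statistics. Their means separate all dense tables from all sparse tables by an inverse polynomial margin around a fixed threshold. Averaging polynomially many independent runs of a polynomial-time implementation would therefore distinguish the two modes. This contradicts the assumption. ∎
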